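# A short proof of the Tracy–Widom block formulas for ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom gave three formulas for the probability that the $m$th particle of the asymmetric simple exclusion process starts a block of $L$ particles at a given site. Two are expansions for general initial data. The third is a Fredholm determinant formula for step initial data. We give a short, self-contained proof of all three. At time zero each integral in the expansions is a multiple of an indicator function, and suitably weighted sums of the integrals solve the backward equation. The expansions then follow by inclusion–exclusion. The argument also proves an inversion symmetry that Tracy and Widom left open.

## 1. Introduction

In ASEP on $\mathbb Z$, particles jump right at rate $p$ and left at rate $q=1-p$, and jumps to occupied sites are suppressed. Put $\tau=p/q$. We assume $0<p<1$; the endpoints are treated in §7. The initial configuration is $Y=(y_1<y_2<\cdots)$, and $X(t)=(x_1(t)<x_2(t)<\cdots)$ is the configuration at time $t$. Fix $L,m\ge1$ and $x\in\mathbb Z$, and let

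$$b=(x,x+1,\dots,x+L-1),\qquad \mathcal P=\mathbb P_Y\big((x_m(t),\dots,x_{m+L-1}(t))=b\big).$$

### Notation

Contours are positively oriented, and each contour integral carries a factor $1/2\pi i$. We write $(\lambda;u)_n=\prod_{i=0}^{n-1}(1-\lambda u^i)$, and ${n\brack j}_u$ for the Gaussian binomial coefficient. Let

$$U(\xi,\xi')=\frac{p+q\xi\xi'-\xi}{\xi'-\xi},\qquad D(\xi_1,\dots,\xi_k)=\prod_{i<j}\frac1{U(\xi_i,\xi_j)},\qquad \varepsilon(\xi)=\frac p\xi+q\xi-1,$$

$$W(z)=\frac{D(z_L,\dots,z_1)}{\prod_{l=1}^L z_l^{L-l+1}(qz_l-p)},\qquad \varphi_L(z;\xi)=W(z)\prod_{l=1}^L\prod_{j=1}^kU(z_l,\xi_j).$$

For generic $\xi=(\xi_1,\dots,\xi_k)$ define, as in [1],

$$f_L(\xi)=p^{\binom{L+1}2-Lk}\prod_j\xi_j^L\int_{\Gamma_\xi^L}\varphi_L(z;\xi)\,dz, \tag{1}$$

where $\Gamma_\xi$ consists of small circles around the $\xi_j$. We will see that $f_L$ is a symmetric polynomial and vanishes for $k<L$. For $y\in\mathbb Z^k$ and $C_\rho=\{|\xi|=\rho\}$, put

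$$J^\rho_t(y)=\int_{C_\rho^k}D(\xi)\,f_L(\xi)\prod_{i=1}^k\frac{\xi_i^{x-y_i-1}e^{t\varepsilon(\xi_i)}}{1-\xi_i}\,d\xi. \tag{2}$$

The radius $\rho$ is either a small radius $r$, with $qr^2+r<p$, or a large radius $R$, with $qR^2>R+p$. In particular $r<p$ and $R>\max(1,\tau)$. Within each range the integral does not depend on the radius.

In sums over finite sets $S$ of particle labels we write $k=|S|$, $\sigma(S)=\sum_{s\in S}s$ and $Y_S=(y_s)_{s\in S}$.

### The theorems

The following are Theorems 1–3 of [1], with the powers of $p$ and $q$ collected.

**Theorem 1.** *If $Y$ has $N\ge m+L-1$ particles, then*

$$\mathcal P=\sum_{|S|\ge N-m+1}(-1)^{k-N+m-1}\,\tau^{\sigma(S)-Nk+\binom{N-m+1}2}{k-L\brack N-m-L+1}_\tau\,p^{\binom k2}J^r_t(Y_S).$$

**Theorem 2.** *If $Y$ is finite, or infinite and bounded on the left, then*

$$\mathcal P=(-1)^{m-1}\sum_{|S|\ge m+L-1}\tau^{\sigma(S)-mk+\binom m2}{k-L\brack m-1}_\tau\,q^{\binom k2}J^R_t(Y_S).$$

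Let $K_{L,x}(z)$ be the operator on $C_R$ with kernel $K_x(\xi,\xi')\prod_{l=1}^LU(z_l,\xi)$, where

$$K_x(\xi,\xi')=\frac{\xi^xe^{t\varepsilon(\xi)}}{p+q\xi\xi'-\xi}.$$

Let $\Gamma$ be the product contour on which $z_l$ runs over the two circles of radius $\delta_l$ about $0$ and $\tau$, with $1\gg\delta_1\gg\dots\gg\delta_L$. Integrating over $\Gamma$ means summing the residues at $0$ and $\tau$, first in $z_L$, then in $z_{L-1}$, and so on.

**Theorem 3.** *If $Y=\{1,2,\dots\}$, then*

$$\mathcal P=(-1)^{L-1}p^{\binom{L+1}2}\tau^{-(m-1)(L-1)}\int_\Gamma W(z)\oint\frac{\det\big(I-p^{-L}q\lambda K_{L,x+L-1}(z)\big)}{(\lambda;\tau)_m}\,\frac{d\lambda}{\lambda^L}\,dz,$$

*where the $\lambda$-contour encloses $1,\tau^{-1},\dots,\tau^{1-m}$.*

### Previous proofs

For $L=1$ these results are due to Tracy and Widom [2, 3], who later reorganized the proof of Theorem 2 using the same ingredients [4]. For $L=1$ and step or step-Bernoulli data there is a second approach, through Schütz's duality [5], due to Imamura and Sasamoto [6] and to Borodin, Corwin and Sasamoto [7].

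For general $L$ the only proof I know is that of [1]. The later papers [8, 9] start from its conclusions. Before specializing to step data, that proof uses:

1. the $N!$-term transition probability formula of [2];
2. two symmetrization identities, $1_L$ and $2_L$, proved by induction from their $L=1$ cases in [2];
3. the contour-deformation lemmas and the summation over configurations from [2], with details given for $m=1,2$;
4. a separate passage from small to large contours, which ends with a computer-generated $q$-Zeilberger recursion.

### What is new

We verify the formulas directly, for all $L$ and $m$ at once. Items 1, 2 and 4 disappear, and one residue computation at $t=0$ replaces item 3. The two main steps are Propositions 3 and 4. Together they give the generating identities (9) and (10), from which all three theorems follow. We also prove the inversion symmetry of $f_L$ that is stated as unproved in [1, §III] (Corollary 7).

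No result of [1]–[9] is assumed. The tools are the residue theorem, the Vandermonde and Cauchy determinants, the $q$-binomial theorem, the Fredholm expansion and the graphical construction of ASEP.

Several ideas are borrowed, and are proved here in the form needed. Recursion (4), versions of properties (B) and (C), and the statement of Lemma 5 are in [1]. The reason that poles of $D$ do not contribute goes back to [2, Lemma 3.1]. Proposition 4 is an instance of Schütz's duality. The final summation for step data follows [2, 3].

## 2. Preliminaries

Put $\theta(\xi)=(\xi-p)/(q\xi)$ and $\Delta(\xi)=\prod_{i<j}(\xi_j-\xi_i)$. We will use

$$p+q\xi\xi'-\xi=q\xi\,(\xi'-\theta(\xi)),\qquad p+q\xi^2-\xi=(\xi-1)(q\xi-p),\qquad U(\xi,1)=p. \tag{3}$$

**Lemma 1.** *For distinct nonzero $\xi_1,\dots,\xi_{k-1}$, the function $\xi_k\mapsto D(\xi)$ is bounded at infinity and has at most simple poles, at the points $\theta(\xi_i)$ with $i<k$. The residue at $\theta(\xi_i)$ has the form*

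$$\xi_i^{-2}\cdot\frac{\text{a polynomial in }\xi_1,\dots,\xi_{k-1}}{\prod_{a<c<k}(p+q\xi_a\xi_c-\xi_a)}.$$

*Proof.* The first assertion follows from (3). Since $p+q\xi_j\theta(\xi_i)-\xi_j=p(\xi_i-\xi_j)/\xi_i$, the residue is

$$\frac{\theta(\xi_i)-\xi_i}{q\xi_i}\;D(\xi_1,\dots,\xi_{k-1})\prod_{j\ne i,k}\frac{\xi_i(\theta(\xi_i)-\xi_j)}{p(\xi_i-\xi_j)}.$$

The numerator of $D(\xi_1,\dots,\xi_{k-1})$ cancels the factors $\xi_i-\xi_j$, and $\xi_i\theta(\xi_i)$ is a polynomial. ∎

Call a family of symmetric polynomials $f(\xi_1,\dots,\xi_k)$, $k\ge0$, *admissible for $(p,q)$* if:

- **(A)** $f$ has degree at most $L$ in each variable, and $f=0$ when $k<L$;
- **(B)** $f(\xi_1,\dots,\xi_{k-1},1)=f(\xi_1,\dots,\xi_{k-1})$;
- **(C)** $f(w,\theta(w),\xi_3,\dots,\xi_k)$ contains no negative powers of $w$;
- **(D)** $f(0,\dots,0)=1$ when $k=L$.

**Lemma 2.** *The family $f_L$ is admissible for $(p,q)$. The family*

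$$f_L^*(\xi)=(-1)^L\tau^{\binom L2}\prod_j\xi_j^L\cdot f_L(1/\xi_1,\dots,1/\xi_k)$$

*is admissible for $(q,p)$.*

*Proof.* Let $F_L(\xi)$ be the integral in (1), and let $\hat\xi_a$ denote $\xi$ with $\xi_a$ omitted. At $z_1=\xi_a$ the factors $U(z_l,\xi_a)/U(z_l,z_1)$, $l>1$, equal $1$. Taking residues in $z_1$ therefore gives

$$F_L(\xi)=\sum_{a=1}^k\frac{1-\xi_a}{\xi_a^L}\prod_{j\ne a}U(\xi_a,\xi_j)\cdot F_{L-1}(\hat\xi_a),\qquad F_0=1. \tag{4}$$

Iterating,

$$f_L(\xi)=p^{\binom{L+1}2-Lk}\sum_{a_1,\dots,a_L\text{ distinct}}\ \prod_{l=1}^L\Big[(1-\xi_{a_l})\prod_{j\notin\{a_1,\dots,a_l\}}\xi_j\,U(\xi_{a_l},\xi_j)\Big]. \tag{5}$$

Thus $\Delta f_L$ is an antisymmetric polynomial, so $f_L$ is a symmetric polynomial.

(A) Each term is $O(\xi_j^L)$ as $\xi_j\to\infty$, and the sum is empty if $k<L$.

(B) At $\xi_k=1$ the terms with $k\in\{a_1,\dots,a_L\}$ vanish. In the other terms, $\xi_k$ contributes a factor $p$ to each bracket.

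(C) Put $\xi_1=w$ and $\xi_2=\theta(w)$, and let $w\to0$ with the other variables generic. All factors $U$ stay bounded, and so does $\xi_1\xi_2$. The $l$th bracket is therefore bounded unless it contains the factor $\xi_2$ or $1-\xi_2$ without the factor $\xi_1$. This requires $1\in\{a_1,\dots,a_l\}$ and $2\notin\{a_1,\dots,a_{l-1}\}$. But then the term contains $U(\xi_1,\xi_2)=0$.

(D) For $k=L$, formula (5) reads

$$f_L=p^{-\binom L2}\frac{\prod_j(1-\xi_j)}{\Delta}\sum_{a\in S_L}\operatorname{sgn}(a)\prod_l\xi_{a_l}^{l-1}\prod_{l<h}(p+q\xi_{a_l}\xi_{a_h}-\xi_{a_l}).$$

The lowest and highest homogeneous parts of the sum are $p^{\binom L2}\Delta$ and $q^{\binom L2}\Delta\prod_j\xi_j^{L-1}$. This gives (D) for both $f_L$ and $f_L^*$.

Properties (A) and (B) pass directly to $f_L^*$. So does (C): if $\theta^*(w)=(w-q)/(pw)$ and $w'=1/\theta^*(w)$, then $1/w=\theta(w')$, and $w'\to0$ as $w\to0$. ∎

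## 3. At time zero the integrals are indicators

**Proposition 3.** *For $y_1<\dots<y_k$,*

$$p^{\binom k2}J_0^r(y)=\mathbf 1\{y\text{ begins with }b\}, \tag{6}$$

$$q^{\binom k2}J_0^R(y)=(-1)^{k-L}\tau^{-\binom L2}\,\mathbf 1\{y\text{ ends with }b\}. \tag{7}$$

*Moreover, (6) holds with any admissible family $f$ in place of $f_L$.*

*Proof.* We prove (6) for admissible $f$ by induction on $k$. Both sides vanish for $k<L$, so let $k\ge L$. By the choice of $r$, the function $D$ is holomorphic when all $|\xi_i|\le r$.

*Case 1: $y_1<x$.* The integrand is holomorphic in $|\xi_1|\le r$, so both sides vanish.

*Case 2: $y_1\ge x$ and $y_k<x+L$.* Then $k=L$ and $y=b$. The integral is the Taylor coefficient of $\prod_i\xi_i^{i-1}$ in $Df/\prod_i(1-\xi_i)$. By (D), the lowest homogeneous part of this series is $p^{-\binom L2}\Delta$. So the coefficient is $p^{-\binom L2}$, as required.

*Case 3: $y_k\ge x+L$.* By (A), the integrand is $O(\xi_k^{-2})$ at infinity. The $\xi_k$-integral is therefore minus the sum of the residues at $1$ and at the points $\theta(\xi_i)$, $i<k$.

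At $\xi_k=\theta(\xi_i)$ we have $1-\xi_k=p(1-\xi_i)/(q\xi_i)$. By Lemma 1 and (C), the residue there is a function holomorphic in $|\xi_i|\le r$, multiplied by

$$\xi_i^{-2}\cdot\xi_i^{x-y_i-1}\cdot\xi_i^{y_k-x+2}=\xi_i^{y_k-y_i-1}.$$

The exponent is nonnegative, so this residue integrates to zero in $\xi_i$.

By (B) and $U(\xi_i,1)=p$, the pole at $1$ contributes $p^{1-k}J_0^r(y_1,\dots,y_{k-1})$. Thus deleting $y_k$ does not change the left side of (6). It does not change the right side either, since $y_k\ge x+L$. This proves (6).

For (7), apply (6) to the reflected data: rates $(q,p)$, family $f_L^*$, radius $1/R$, and

$$x^*=1-L-x,\qquad y_i^*=-y_{k+1-i}.$$

The indicator becomes $\mathbf 1\{y\text{ ends with }b\}$. In the integral substitute $\xi_i^*=1/\xi_{k+1-i}$. If $U^*$ denotes $U$ with $p$ and $q$ exchanged, then $U^*(1/\xi',1/\xi)=U(\xi,\xi')$. Also $1/(1-\xi^{-1})=-\xi/(1-\xi)$. The integral therefore becomes $(-1)^{k+L}\tau^{\binom L2}J_0^R(y)$, which gives (7). ∎

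## 4. The backward equation

**Proposition 4.** *Fix $N$, $k$ and $\rho\in\{r,R\}$. For $Y\in\mathbb Z^N$ let*

$$V_t(Y)=\sum_{S\subset\{1,\dots,N\},\ |S|=k}\tau^{\sigma(S)}J_t^\rho(Y_S).$$

*If $y_1<\dots<y_N$, then $V_t(Y)=\mathbb E_Y\,V_0(X(t))$.*

*Proof.* By the definition of $\varepsilon$,

$$\partial_tV_t(Y)=\sum_{i=1}^N\big[pV_t(Y+e_i)+qV_t(Y-e_i)-V_t(Y)\big].$$

Let $\mathcal G$ be the ASEP generator. The right side differs from $\mathcal GV_t(Y)$ by the suppressed jumps. Each adjacent pair $(y_i,y_{i+1})=(y,y+1)$ contributes

$$pV_t(\dots,y+1,y+1,\dots)+qV_t(\dots,y,y,\dots)-V_t(\dots,y,y+1,\dots) \tag{8}$$

to the difference. To see that (8) vanishes, sort the sets $S$ into three kinds.

- If $S$ contains neither $i$ nor $i+1$, it contributes zero, because $p+q=1$.

- If $S$ contains both, let $\xi_a,\xi_{a+1}$ be the corresponding variables. The combination (8) replaces $\xi_a^{-y_i}\xi_{a+1}^{-y_{i+1}}$ by
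$$(\xi_a\xi_{a+1})^{-y-1}(p+q\xi_a\xi_{a+1}-\xi_a).$$
The last factor cancels the matching denominator of $D$. The integrand is then antisymmetric in $\xi_a,\xi_{a+1}$, so its integral is zero.

- The remaining sets come in pairs $T\cup\{i\}$, $T\cup\{i+1\}$. Such a pair contributes $g(y_i)+\tau g(y_{i+1})$ to $V_t$, for a single function $g$. Its contribution to (8) is
$$\big(p(1+\tau)-\tau\big)g(y+1)+\big(q(1+\tau)-1\big)g(y)=0.$$

Hence $\partial_tV_t=\mathcal GV_t$. Give functions on configurations the norm $\sup_Y|V(Y)|A^{-\sum_i|y_i|}$, where $A=\max(\rho,1/\rho)$. In this norm $\mathcal G$ is bounded and $t\mapsto V_t$ is differentiable. So $V_t=e^{t\mathcal G}V_0$, which is the claim. ∎

## 5. Theorems 1 and 2 for finite systems

Let $B$ be the event that all sites of $b$ are occupied at time $t$. Let $n_-$ and $n_+$ be the numbers of particles to the left and to the right of $b$ at that time. For an $N$-particle system we claim that

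$$\mathbb E_Y\big[\mathbf 1_B\,\tau^{Ln_-}(\lambda;\tau)_{n_-}\big]=\sum_{|S|\ge L}\lambda^{k-L}\tau^{\sigma(S)-k}q^{\binom k2}J_t^R(Y_S), \tag{9}$$

$$\mathbb E_Y\big[\mathbf 1_B\,\tau^{-Ln_+}(\lambda;\tau^{-1})_{n_+}\big]=\tau^{\binom L2}\sum_{|S|\ge L}(-\lambda)^{k-L}\tau^{\sigma(S)-Nk}p^{\binom k2}J_t^r(Y_S). \tag{10}$$

By Proposition 4 it suffices to check these at $t=0$, for every $Y$.

By (7), a set $S$ contributes to (9) exactly when $B$ holds and $S$ consists of the block's labels $n_-+1,\dots,n_-+L$ together with a subset of $\{1,\dots,n_-\}$. The block's labels, with the factor $\tau^{-\binom L2}$, give $\tau^{Ln_-}$. Summing over the subset gives $\prod_{s\le n_-}(1-\lambda\tau^{s-1})$. This proves (9).

Likewise, by (6), a set contributing to (10) consists of the block's labels and a subset of the last $n_+$ labels. These give $\tau^{-Ln_+}$ and $\prod_{s>N-n_+}(1-\lambda\tau^{s-N})$ respectively. This proves (10).

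It remains to select one value of $n_\pm$. For $u>0$ and integers $j,l,n\ge0$, integration over a large circle gives

$$\oint\frac{(\lambda;u)_n}{(\lambda;u)_{j+1}}\,d\lambda=-u^{-j}\,\mathbf 1\{n=j\},\qquad \oint\frac{\lambda^l\,d\lambda}{(\lambda;u)_{j+1}}=(-1)^{j+1}u^{-\binom{j+1}2}{l\brack j}_{1/u}. \tag{11}$$

Indeed, the first integrand is a polynomial if $n>j$, is $O(\lambda^{-2})$ if $n<j$, and is $1/(1-\lambda u^j)$ if $n=j$. The second formula follows from the $q$-binomial theorem $1/(w;v)_{j+1}=\sum_{l\ge j}{l\brack j}_vw^{l-j}$, with $w=1/\lambda$ and $v=1/u$.

**Proof of Theorem 1.** Put $j=N-m-L+1$, so that $\mathcal P=\mathbb P(B,\ n_+=j)$. Divide (10) by $(\lambda;\tau^{-1})_{j+1}$ and integrate using (11). The left side becomes $-\tau^{-(L-1)j}\mathcal P$. Since

$$(L-1)j+\tbinom L2+\tbinom{j+1}2=\tbinom{N-m+1}2,$$

the result is Theorem 1. ∎

**Proof of Theorem 2 for finite $Y$.** Here $\mathcal P=\mathbb P(B,\ n_-=m-1)$. Write $\Phi_Y(\lambda)$ for the right side of (9). The first formula in (11) gives

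$$\mathcal P=-\tau^{-(m-1)(L-1)}\oint\frac{\Phi_Y(\lambda)}{(\lambda;\tau)_m}\,d\lambda. \tag{12}$$

Integrate term by term, using the second formula in (11) and ${l\brack j}_{1/\tau}=\tau^{-j(l-j)}{l\brack j}_\tau$. The sign is $(-1)^{m-1}$, and the exponent of $\tau$ is

$$\sigma(S)-k-(m-1)(L-1)-\tbinom m2-(m-1)(k-L-m+1)=\sigma(S)-mk+\tbinom m2.$$

This is Theorem 2. ∎

## 6. Infinite systems and Theorem 3

We first move the contours in (1) so that they no longer depend on $\xi$.

**Lemma 5.** *For every $k\ge0$ and $\xi\in C_R^k$,*

$$f_L(\xi)=(-1)^Lp^{\binom{L+1}2}\int_\Gamma W(z)\prod_{j=1}^k\Big[p^{-L}\xi_j^L\prod_{l=1}^LU(z_l,\xi_j)\Big]dz. \tag{13}$$

*The radii of $\Gamma$ can be chosen independently of $k$ and $\xi$.*

*Proof.* By continuity we may take $\xi$ generic. It suffices to show that $(-1)^L\int_\Gamma\varphi_L\,dz$ satisfies (4).

Integrate first in $z_1$. The integrand is $O(z_1^{-2})$ at infinity, so we get minus the sum of the residues outside the $z_1$-circles. The poles $z_1=\xi_a$ give (4). The only other candidates are the points $z_1=\theta(z_l)$ with $l\ge2$.

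If $z_l$ is on its circle about $\tau$, then $\theta(z_l)$ is inside the $z_1$-circle about $\tau$, because $\theta(\tau)=\tau$ and $\delta_l\ll\delta_1$.

If $z_l$ is on its circle about $0$, then by Lemma 1 the residue is

$$z_l^{-2}\cdot z_l^{L+1}\cdot z_l^{-(L-l+1)}=z_l^{l-2}$$

times a function holomorphic in $|z_l|\le\delta_l$. Here we use that $|\theta(z_l)|>R$ on this disc, and that the remaining denominators of $D$ involving $z_l$ are close to $p$ or to $p-\tau\neq0$. Since $l\ge2$, the residue integrates to zero. ∎

**Proof of Theorem 2 for infinite $Y$.** Take $R$ so large that $2R\le qR^2-R-p$. Then $|D|\le1$ on $C_R^k$. By (13), $|f_L|\le C^k$ there, with $C$ independent of $k$. Also $y_s\ge y_1+s-1$. So, for bounded $\lambda$, the $S$-term of $\Phi_Y(\lambda)$ is at most $\prod_{s\in S}C'(\tau/R)^s$ in absolute value. The sum of these bounds over all finite $S$ is

$$\prod_{s\ge1}\big(1+C'(\tau/R)^s\big)<\infty.$$

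Thus the series $\Phi_Y$ converges absolutely, and it is the locally uniform limit of $\Phi_{(y_1,\dots,y_N)}$.

The probabilities converge too. Construct all the processes from the same Poisson clocks on the bonds. Almost surely, some bond to the right of $b$ has no ring during $[0,t]$. Once $y_N$ lies beyond that bond, the finite and infinite systems agree to its left up to time $t$.

Hence (12) holds for infinite $Y$, and term-by-term integration gives Theorem 2 as before. ∎

For step data the sum over $S$ is a geometric series. Its symmetrization does not involve $L$, and is a form of identity (1.7) of [2].

**Lemma 6.** *For distinct $\xi_1,\dots,\xi_k\in C_R$,*

$$H_k(\xi):=\sum_{\pi\in S_k}\prod_{i<j}U(\xi_{\pi(j)},\xi_{\pi(i)})\sum_{0<s_1<\dots<s_k}\prod_i\Big(\frac{\tau}{\xi_{\pi(i)}}\Big)^{s_i}=\frac{p^{\binom{k+1}2}}{\prod_i(q\xi_i-p)}.$$

*Proof.* Sum over $s_1$ with the differences $s_i-s_1$ fixed, and put $a=\pi(1)$. This gives

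$$H_k(\xi)=\frac{p^k}{q^k\prod_j\xi_j-p^k}\sum_a\prod_{j\ne a}U(\xi_j,\xi_a)\cdot H_{k-1}(\hat\xi_a),\qquad H_0=1.$$

The lemma follows by induction from

$$\sum_a(q\xi_a-p)\prod_{j\ne a}U(\xi_j,\xi_a)+p^k=q^k\prod_j\xi_j,$$

which is the residue theorem for $(z-1)^{-1}\prod_jU(\xi_j,z)$ on a large circle. ∎

**Proof of Theorem 3.** Apply Cauchy's determinant formula to $\det[1/(\xi_j-\theta(\xi_i))]$. Using (3) and $\theta(\xi_i)-\theta(\xi_j)=\tau(\xi_i-\xi_j)/(\xi_i\xi_j)$, we get

$$\det\big[K_{x-1}(\xi_i,\xi_j)\big]_{i,j\le k}=(pq)^{\binom k2}\prod_{i\ne j}\frac1{U(\xi_i,\xi_j)}\prod_i\frac{\xi_i^{x-1}e^{t\varepsilon(\xi_i)}}{(\xi_i-1)(q\xi_i-p)}. \tag{14}$$

Now let $y_s=s$. In $\Phi_Y$, sum under the integral over the sets $S$ of size $k$. Write

$$D(\xi)=\prod_{i\ne j}U(\xi_i,\xi_j)^{-1}\prod_{i<j}U(\xi_j,\xi_i)$$

and symmetrize the integrand. Lemma 6 and (14) give

$$\lambda^L\Phi_Y(\lambda)=\sum_{k\ge0}\frac{(-q\lambda)^k}{k!}\int_{C_R^k}f_L(\xi)\det\big[K_{x-1}(\xi_i,\xi_j)\big]\,d\xi,$$

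where the terms with $k<L$ are zero.

Insert (13), and absorb its $j$th bracket into the $j$th row of the determinant. The sum over $k$ is then a Fredholm expansion, which converges uniformly for $z\in\Gamma$ by Hadamard's inequality. Therefore

$$\lambda^L\Phi_Y(\lambda)=(-1)^Lp^{\binom{L+1}2}\int_\Gamma W(z)\det\big(I-p^{-L}q\lambda K_{L,x+L-1}(z)\big)\,dz.$$

Substituting this in (12) gives Theorem 3. Since $\Phi_Y$ is entire, it does not matter whether the $\lambda$-contour encloses $0$. ∎

## 7. The inversion symmetry and the endpoints

**Corollary 7.** *The family $f_L$ is the only admissible family for $(p,q)$. Consequently, displaying the dependence on $\tau$,*

$$f_L(1/\xi_1,\dots,1/\xi_k;\,1/\tau)=(-1)^L\,\tau^{\binom L2}\prod_j\xi_j^{-L}\cdot f_L(\xi_1,\dots,\xi_k;\,\tau).$$

*Proof.* Let $g$ be the difference of the $k$-variable members of two admissible families. By (6), the Taylor series of $Dg/\prod_i(1-\xi_i)$ contains no monomial with strictly increasing exponents.

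Suppose $g\ne0$, and let $g_0$ be its lowest homogeneous part. The lowest part of the series is then $p^{-\binom k2}\Delta g_0$. This is a nonzero antisymmetric polynomial, so it does contain such a monomial. Hence $g=0$.

By Lemma 2 and uniqueness for $(q,p)$, the family $f_L^*$ equals $f_L$ with $p$ and $q$ exchanged. This is the stated identity. ∎

**The endpoints.** In [1], Theorem 1 is stated for $p>0$ and Theorem 2 for $q>0$. At $q=0$ and $p=0$ respectively, individual factors are singular, and each summand is read as its limit. For finite $Y$ the probability $\mathcal P$ is continuous in $p$, so we need only check that these limits exist.

In Theorem 1, put $d=k-N+m-1\ge0$. The Gaussian coefficient has degree $d(N-m-L+1)$ in $\tau$, and $\sigma(S)-Nk\le-\binom k2$. So the total degree in $\tau$ is at most $-Ld-\binom d2\le0$, and the limit $q\to0$ exists.

In Theorem 2, the exponent of $\tau$ is at least $\binom{k-m+1}2\ge\binom L2$. By Corollary 7 and (5), $\tau^{\binom L2}f_L$ is regular at $p=0$, so the limit $p\to0$ exists. Only $S=\{1,\dots,m+L-1\}$ survives in this limit, and the coupling in §6 extends the resulting formula to infinite $Y$.

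## References

1. C. A. Tracy and H. Widom, *Blocks in the asymmetric simple exclusion process*, J. Math. Phys. 58 (2017), 123302; arXiv:1707.04927. Section numbers refer to the arXiv version.
2. C. A. Tracy and H. Widom, *Integral formulas for the asymmetric simple exclusion process*, Comm. Math. Phys. 279 (2008), 815–844.
3. C. A. Tracy and H. Widom, *A Fredholm determinant representation in ASEP*, J. Stat. Phys. 132 (2008), 291–300.
4. C. A. Tracy and H. Widom, *Formulas for joint probabilities for the asymmetric simple exclusion process*, arXiv:1003.3431.
5. G. M. Schütz, *Duality relations for asymmetric exclusion processes*, J. Stat. Phys. 86 (1997), 1265–1287.
6. T. Imamura and T. Sasamoto, *Current moments of 1D ASEP by duality*, J. Stat. Phys. 142 (2011), 919–930.
7. A. Borodin, I. Corwin and T. Sasamoto, *From duality to determinants for q-TASEP and ASEP*, Ann. Probab. 42 (2014), 2314–2382.
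8. C. A. Tracy and H. Widom, *Blocks and gaps in the asymmetric simple exclusion process: Asymptotics*, J. Math. Phys. 59 (2018), 091401.
9. K. Johnson, *Blocks in ASEP with step-Bernoulli initial condition*, arXiv:1905.12046.
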